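\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\newcommand{\w}{\underline{w}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\pa}{\mathsf{pa}}
\newcommand{\area}{\mathsf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fl}[1]{F^{\leftarrow}_{#1}}
\newcommand{\Fr}[1]{F^{\rightarrow}_{#1}}
\newcommand{\Fu}[1]{F^{\uparrow}_{#1}}
\newcommand{\Fd}[1]{F^{\downarrow}_{#1}}
\DeclareMathOperator{\trop}{trop}
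\DeclareMathOperator{\res}{res}

\title[String cones and the superpotential via height functions]{String cones and the superpotential in type A via height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bossinger and Fourier showed that the weighted string cone of a reduced expression in $S_n$ is unimodularly equivalent to a cone defined by the areas enclosed by Gleizer--Postnikov paths. They also showed that this area cone is the tropicalization of the Gross--Hacking--Keel--Kontsevich superpotential, suitably restricted in the case of a Schubert variety.

We give a short proof of these results. The paths are encoded by height functions on the faces of the pseudoline arrangement. A braid move changes one face, and summing over the height of that face gives the cluster mutation rule without any case distinction. The same identity yields the Gleizer--Postnikov description of the string cone, which we do not assume.
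\end{abstract}

\maketitle

\section{Introduction}

Flag and Schubert varieties can be degenerated to toric varieties in many ways, and each construction comes with its own polytopes. This note concerns two constructions for $SL_n/B$, both indexed by reduced expressions, and the reason why they agree.

\subsection{String cones}
The lattice points of a string cone \cite{BZ93,Lit98,BZ01} index the dual canonical basis. Caldero \cite{Cal02} used the slices of the weighted string cone to degenerate Schubert varieties. For one special reduced expression the inequalities of the cone are classical. For an arbitrary reduced expression of the longest element $w_0\in S_n$, Gleizer and Postnikov \cite{GP00} read them off from the turning points of certain paths in a pseudoline arrangement.

\subsection{Cluster algebras}
Gross, Hacking, Keel and Kontsevich \cite{GHKK18} attach to the cluster structure of the base affine space a \emph{superpotential} $W$. In every seed its tropicalization defines a cone, and with it a toric degeneration. Magee \cite{Mag15} computed $W$ in one seed and found the Gelfand--Tsetlin cone.

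Bossinger and Fourier \cite{BF19} settled the comparison with string cones for all reduced expressions and all Schubert varieties. They list in four tables the ways in which a path can pass a triangle of the arrangement, and then mutate the resulting monomials type by type. The theorem of Gleizer--Postnikov and the formula of Magee enter as inputs.

Genz, Koshevoy and Schumann \cite{GKS21} derive the path formula for $W$ from their crossing formula for crystal operators. In \cite{GKS20} they compare $W$ with the string cones of $w_0$ in all simply laced types, using an induction in the crystal and no explicit inequalities. Later descriptions of $W$ use the trails of \cite{BZ01} (see \cite{KS21}) or representations of Jacobian algebras \cite{LL22}.

\begin{question}\label{q}
Is there one elementary reason, independent of the shape of the paths, why the sum over all paths obeys the mutation rule?
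\end{question}

\subsection{Summary of the results}
We answer Question~\ref{q} in Lemma~\ref{lem:key} and deduce the three main theorems of \cite{BF19}. The statements are theirs, and our contribution is the proof.

A reduced expression $\w$ of $w\in S_n$ determines a \emph{GP-cone} $C_{\w}$, with one coordinate for each crossing of its arrangement, and an \emph{area cone} $S_{\w}$, with coordinates indexed by faces. They have weighted versions $\mathcal C_{\w}$ and $\mathcal S_{\w}$, with slices $\mathcal C_{\w}(\lambda)$ and $\mathcal S_{\w}(\lambda)$. The incidences between crossings and faces define a linear map $\Phi_{\w}$ (see \S\ref{sec:cones}).

\begin{theorem}\label{thm:1}
For every reduced expression $\w$ the map $\Phi_{\w}$ is unimodular. It identifies $\mathcal C_{\w}$ with $\mathcal S_{\w}$, $C_{\w}$ with $S_{\w}$, and $\mathcal C_{\w}(\lambda)$ with $\mathcal S_{\w}(\lambda)$ for all $\lambda\in\R^{n-1}$.
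\end{theorem}

\begin{theorem}\label{thm:2}
For every reduced expression $\w_0$ of $w_0$, the cone $\Xi_{\w_0}$ defined by tropicalizing $W$ in the seed of $\w_0$ equals $\mathcal S_{\w_0}$.
\end{theorem}

\begin{theorem}\label{thm:3}
Let $\w$ be any reduced expression and let $\w_0$ be an extension of it to the right. Then the cone $\Xi_{\w}$ of the restricted superpotential equals $\mathcal S_{\w}$, and the weighted string cone $\mathcal Q_{\w}$ equals $\mathcal C_{\w}$. In particular $\Phi_{\w}(\mathcal Q_{\w})=\Xi_{\w}$. The same holds for the unweighted cones and for the polytopes.
\end{theorem}

A path depends on an orientation of the arrangement, and this is the source of the many cases. We replace it by a height function, whose definition involves no orientation. At a braid move the admissible heights of the triangle form an interval, before and after the move. The mutation rule then amounts to the identity $\min(a,b)+\max(a,b)=a+b$, used twice. We use no result of \cite{BF19,GP00,GKS20,GKS21}, nor Magee's formula. The facts about crystals and cluster varieties that we do quote are stated in \S\ref{sec:prep} and at the start of \S\ref{sec:super}.

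Several ingredients have earlier sources. Height functions come from the theory of tilings \cite{Thu90}; see \cite{AM26} for their use on plabic graphs. Summing over one face is a form of urban renewal \cite{Pro03}, and the passage between orientations is modelled on \cite{Pos06}. Our height functions are the trails of \cite{BZ01} in an exterior power, recorded face by face. Their generating functions are, up to normalization, minors of the matrices of \cite{FG06}. The reduction to a single reduced expression follows \cite{GP00,BF19}. Other borrowed steps are credited where we prove them.

After the preparation in \S\ref{sec:prep}, we prove Theorem~\ref{thm:1} and the mutation rule in \S\ref{sec:pa}. String cones are treated in \S\ref{sec:string}, the superpotential in \S\ref{sec:super}, and Schubert varieties in \S\ref{sec:apply}.

\section{Preparation}\label{sec:prep}

\subsection{Notation for \texorpdfstring{$SL_n$}{SLn}}
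Let $(a_{ij})$ be the Cartan matrix of $SL_n$ and let $N=\binom n2$. We identify the weight $\sum\lambda_i\omega_i$ with $\lambda\in\R^{n-1}$. Throughout, $\w=s_{i_1}\cdots s_{i_\ell}$ is reduced. Any two reduced expressions of $w_0$ are connected by commutations, by \emph{braid moves} $s_rs_{r+1}s_r\to s_{r+1}s_rs_{r+1}$ and by their inverses.

Let $u_\infty$ and $u_\lambda$ be the highest elements of the crystals $B(\infty)$ and $B(\lambda)$. A tuple $t\in\Z_{\ge0}^\ell$ is \emph{adapted} to $\w$ if
\[
\tilde e_{i_k}\tilde f_{i_{k+1}}^{\,t_{k+1}}\cdots\tilde f_{i_\ell}^{\,t_\ell}u_\infty=0\qquad\text{for } 1\le k\le\ell .
\]
Write $\tilde f^{\,t}=\tilde f_{i_1}^{\,t_1}\cdots\tilde f_{i_\ell}^{\,t_\ell}$. The \emph{string cone} $Q_{\w}$ is the convex hull of the adapted tuples. The \emph{weighted string cone} $\mathcal Q_{\w}$ is the convex hull of the pairs $(t,\lambda)$ with $t$ adapted, $\lambda$ dominant integral and $\tilde f^{\,t}u_\lambda\ne0$. Its slice at $\lambda$ is the \emph{string polytope} $\mathcal Q_{\w}(\lambda)$. We need three classical facts.

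\begin{enumerate}
\item[(S1)] (\cite{BZ93}, \cite[\S2]{Lit98}) For a reduced expression of $w_0$, the map $t\mapsto\tilde f^{\,t}u_\infty$ is a bijection from the adapted tuples to $B(\infty)$. A commutation swaps two entries of the tuple of a given element. A braid move changes three entries by
\[
T:(\alpha,\beta,\gamma)\mapsto\bigl(\max(\gamma,\beta-\alpha),\ \alpha+\gamma,\ \min(\alpha,\beta-\gamma)\bigr).
\]
\item[(S2)] (\cite{BZ93}, \cite[Theorem~5.1]{Lit98}) A tuple in $\Z_{\ge0}^N$ is adapted to
\[
\hat\w_0=(s_1)(s_2s_1)\cdots(s_{n-1}\cdots s_1)
\]
if and only if it is weakly decreasing within each bracket.
\item[(S3)] (\cite[Proposition~1.5]{Lit98}) For $t$ adapted and $\lambda$ dominant integral, $\tilde f^{\,t}u_\lambda\neq0$ if and only if
\[
\nu_k(t,\lambda):=\lambda_{i_k}-t_k-\sum_{j>k}a_{i_k,i_j}t_j\ \ge\ 0\qquad\text{for all }k.
\]
\end{enumerate}

\subsection{Cluster algebras}
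A seed of an $\mathcal X$-cluster variety has a quiver with mutable and frozen vertices, and a coordinate $z^{e_F}$ for each vertex $F$. We work with the inverses $Y_F=z^{-e_F}$. Let $\epsilon(G,F)$ be the number of arrows $G\to F$ minus the number of arrows $F\to G$. Mutation at $F$ is given by $Y'_F=Y_F^{-1}$ and, for $G\ne F$,
\begin{equation}\label{eq:mut}
Y'_G=\begin{cases}Y_G\,(1+Y_F)^{\epsilon(G,F)}&\text{if }\epsilon(G,F)\ge0,\\[2pt]
Y_G\,(1+Y_F^{-1})^{\epsilon(G,F)}&\text{if }\epsilon(G,F)\le0.\end{cases}
\end{equation}
A seed is \emph{optimized} for a frozen vertex $F$ if no arrow leads from $F$ to a mutable vertex. The theta function $\vartheta_F$ is a function on the cluster variety, and it equals $Y_F$ in every seed optimized for $F$ \cite[\S9]{GHKK18}. The \emph{superpotential} is $W=\sum_{F\text{ frozen}}\vartheta_F$.

The tropicalization of a subtraction-free expression is obtained by replacing $Y_F$ by $y_F$ and $(+,\times,/)$ by $(\min,+,-)$. It depends only on the rational function and is compatible with substitution. Our $y_F$ is the negative of the coordinate $x_F$ of \cite{BF19}.

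\section{Pseudoline arrangements and Gleizer--Postnikov paths}\label{sec:pa}

The arrangement $\pa(\w)$ has lines $l_1,\dots,l_n$, numbered upwards along the left border. Its $k$-th crossing from the left exchanges the lines in positions $i_k$ and $i_k+1$. Two lines cross at most once, so at each crossing the line of smaller index is the \emph{ascending} one and the other is \emph{descending}. The right end of $l_j$ is called $L_j$. The crossings divide the lines into \emph{edges}.

The four faces to the left of, to the right of, above and below crossing $k$ are $\Fl k$, $\Fr k$, $\Fu k$ and $\Fd k$. The \emph{level} of a face is the number of lines below it. The faces of level $i\in\{1,\dots,n-1\}$ are $F_{i,0},\dots,F_{i,n_i}$ from left to right, and we put $\area_{i,r}=F_{i,0}\cup\dots\cup F_{i,r}$. Each of these faces carries variables $y_F$ and $Y_F$, while the bottom and top faces carry none. For a union $A$ of faces, with indicator function $\one_A$, we write
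\[
y(A)=\sum_{F\subset A}y_F,\qquad Y^A=\prod_{F\subset A}Y_F .
\]
For a function $f$ on faces and an edge $e$, let $\partial f(e)$ be the value of $f$ above $e$ minus its value below $e$.

\subsection{Orientation and paths}
Let $1\le i<n$. In \emph{orientation $i$} the lines $l_1,\dots,l_i$ point to the left and the others point to the right. If two crossing lines point in opposite directions, then the ascending one points left. A directed path is \emph{rigorous} if it never goes straight through a crossing
\begin{itemize}
\item along the ascending line when both lines point left, or
\item along the descending line when both lines point right.
\end{itemize}

\begin{definition}
A \emph{GP-path} for orientation $i$ is a rigorous path from some $L_p$ with $p\le i$ to some $L_q$ with $q>i$, where both ends lie weakly below $L_i$ and weakly above $L_{i+1}$. These paths form the set $\mathcal P^i_{\w}$, and $\mathcal P_{\w}=\bigcup_i\mathcal P^i_{\w}$.
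\end{definition}

For $w=w_0$ this forces $p=i$ and $q=i+1$. The following observations go back to \cite{GP00} and \cite[\S3]{BF19}.

\begin{lemma}\label{lem:down}
Orientation $i$ has no directed cycles. A directed path from $L_i$ to $L_{i+1}$ stays weakly below $l_i$ and weakly above $l_{i+1}$.
\end{lemma}

\begin{proof}
A line crossing $l_i$ either ascends and points left, or descends and points right. In both cases it passes from above $l_i$ to below $l_i$. The same holds for $l_{i+1}$, and the second claim follows. It also follows that a directed cycle cannot meet $l_i$. Delete $l_i$ and repeat, until all remaining lines point right and there is clearly no cycle.
\end{proof}

A directed path $\p$ with both ends on the right border encloses a union of faces $\area_{\p}$. At a leftmost crossing it arrives from the upper right and leaves to the lower right, so $\area_{\p}$ lies on its left-hand side. Therefore
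\begin{equation}\label{eq:flow}
\partial\one_{\area_{\p}}(e)=\begin{cases}+1&\text{if $\p$ runs along $e$ to the right,}\\-1&\text{if $\p$ runs along $e$ to the left,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The cones and a unimodular equivalence}\label{sec:cones}
Put $c_{\p}(t)=\sum\pm t_k$, where $k$ runs over the crossings at which $\p$ changes lines. The sign is $+$ if the new line has the larger index and $-$ otherwise.

\begin{definition}
The \emph{GP-cone} $C_{\w}\subset\R^\ell$ is given by $c_{\p}(t)\ge0$ for all $\p\in\mathcal P_{\w}$. The weighted cone $\mathcal C_{\w}\subset\R^{\ell}\times\R^{n-1}$ is given by these inequalities together with $\nu_k(t,\lambda)\ge0$ and $\lambda_i\ge0$ for all $k$ and $i$. Its slice at $\lambda$ is $\mathcal C_{\w}(\lambda)$.

The \emph{area cone} $S_{\w}\subset\R^\ell$, in the coordinates of the faces $\Fr1,\dots,\Fr\ell$, is given by $y(\area_{\p})\ge0$ for all $\p\in\mathcal P_{\w}$. The weighted cone $\mathcal S_{\w}\subset\R^{\ell+n-1}$ uses the faces $F_{i,0}$ as well, and has the further inequalities $y(\area_{i,r})\ge0$ for all $i$ and $0\le r\le n_i$. The slice $\mathcal S_{\w}(\lambda)$ is given by $y(\area_{i,n_i})=\lambda_i$ for all $i$.
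\end{definition}

\begin{definition}
Define $y=\Phi_{\w}(t,\lambda)$ as follows. If $F$ is one of the faces $\Fr j$, then $y_F=\sum\pm t_k$, summed over the crossings $k$ on the boundary of $F$. The sign is $+$ if $F$ lies to the left or right of the crossing, and $-$ if it lies above or below. The remaining coordinates $y_{F_{i,0}}$ are determined by $y(\area_{i,n_i})=\lambda_i$.
\end{definition}

This is the transpose of the map $\Psi_{\w}$ that \cite{BF19} defines on normal vectors. We also write $\Phi_{\w}(t)$ for the coordinates of the faces $\Fr j$, which do not depend on $\lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The coordinate of $\Fr k$ is $t_k$ plus an integer combination of later $t_j$. That of $F_{i,0}$ is $\lambda_i$ plus an integer combination of the $t_j$. So both versions of $\Phi_{\w}$ are unimodular.

Let $A$ be a union of faces $\Fr j$ and put $f=\one_A$. The coefficient of $t_k$ in $y(A)$ is
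\begin{equation}\label{eq:stokes}
f(\Fl k)+f(\Fr k)-f(\Fu k)-f(\Fd k)=\partial f(e)-\partial f(e'),
\end{equation}
where $e$ and $e'$ are the edges of the ascending line to the left and to the right of crossing $k$. Take $A=\area_{\p}$. By \eqref{eq:flow} the right side is the number of times $\p$ enters the crossing on the ascending line minus the number of times it leaves on that line. Hence $y(\area_{\p})=c_{\p}(t)$.

Now let $r<n_i$, let $k$ be the crossing between $F_{i,r}$ and $F_{i,r+1}$, and take $A=F_{i,r+1}\cup\dots\cup F_{i,n_i}$. The left side of \eqref{eq:stokes} gives $y(A)=t_k+\sum_{j>k}a_{i,i_j}t_j$, so $y(\area_{i,r})=\nu_k(t,\lambda)$. Finally $y(\area_{i,n_i})=\lambda_i$. Thus $\Phi_{\w}$ matches all defining inequalities and equations.
\end{proof}

\subsection{Height functions}
For the rest of this section we fix a reduced expression $\w_0$ of $w_0$.

\begin{definition}
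A \emph{height function} is a map $h$ from the set of all faces to $\Z$ such that
\begin{enumerate}
\item[(H1)] $\partial h(e)\in\{0,1\}$ for every edge $e$,
\item[(H2)] $h(\Fl k)\ge h(\Fr k)$ for every crossing $k$.
\end{enumerate}
For a function $b$ on faces put $Z(b)=\sum_hY^h$. Here $Y^h=\prod_FY_F^{h(F)}$, and $h$ runs over the height functions that agree with $b$ on all unbounded faces.
\end{definition}

Let $g_i(F)$ be the number of lines among $l_1,\dots,l_i$ that pass below $F$. Let $R_i$ be the unbounded face between $L_i$ and $L_{i+1}$. The sum we want to understand is
\[
\Theta_i=\sum_{\p\in\mathcal P^i_{\w_0}}Y^{\area_{\p}}.
\]

\begin{lemma}\label{lem:height}
We have $Z(g_i)=Y^{g_i}$ and $Z(g_i+\one_{R_i})=Y^{g_i}\,\Theta_i$.
\end{lemma}

\begin{proof}
Use orientation $i$, so that $\partial g_i$ is $1$ on edges pointing left and $0$ on the others. Write $h=g_i+f$. Then (H1) says that for each directed edge, the value of $f$ on its left-hand side exceeds the value on its right-hand side by $0$ or $1$. Let $D$ be the set of edges where the difference is $1$, that is, where $\partial h\ne\partial g_i$. Going once around a crossing shows that as many edges of $D$ enter it as leave it.

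There are no directed cycles. So if $f$ vanishes on the unbounded faces, then $D=\varnothing$ and $f=0$. If $f$ agrees with $\one_{R_i}$ on the unbounded faces, then $D$ is a single directed path $\p$ from $L_i$ to $L_{i+1}$, and $f=\one_{\area_{\p}}$. Conversely, by \eqref{eq:flow} every such path gives a function satisfying (H1).

Given (H1), condition (H2) fails at a crossing exactly when $\partial h$ is $0$ on both edges of the ascending line and $1$ on both edges of the descending line. If the two lines point the same way, this says that $D$ goes straight through in the forbidden manner. If they point in opposite ways, it says that $D$ contains all four edges, which a path cannot do. So $g_i$ is a height function, and $g_i+\one_{\area_{\p}}$ is one if and only if $\p$ is rigorous.
\end{proof}

\subsection{Mutation}
A commutation does not change the arrangement up to isotopy. A braid move from $\w_0$ to $\w_0'$ changes it only near one triangle $F$. We identify the faces of the two arrangements as in Figure~\ref{fig:braid}, and mark objects belonging to $\w_0'$ with a prime.

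\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\draw[rounded corners] (0,0)--(1,0)--(3,2)--(5,2);
\draw[rounded corners] (0,1)--(1,1)--(2,0)--(3,0)--(4,1)--(5,1);
\draw[rounded corners] (0,2)--(2,2)--(4,0)--(5,0);
\node at (.6,.5) {$I_1$}; \node at (1,1.5) {$O_2$};
\node at (2.5,.6) {$F$};
\node at (4,1.5) {$I_2$}; \node at (4.4,.5) {$O_1$};
\draw[->] (5.6,1)--(6.6,1);
\begin{scope}[xshift=7.2cm]
\draw[rounded corners] (0,0)--(2,0)--(4,2)--(5,2);
\draw[rounded corners] (0,1)--(1,1)--(2,2)--(3,2)--(4,1)--(5,1);
\draw[rounded corners] (0,2)--(1,2)--(3,0)--(5,0);
\node at (1,.5) {$I_1$}; \node at (.6,1.5) {$O_2$};
\node at (2.5,1.4) {$F$};
\node at (4.4,1.5) {$I_2$}; \node at (4,.5) {$O_1$};
\end{scope}
\end{tikzpicture}
\caption{The braid move $s_rs_{r+1}s_r\to s_{r+1}s_rs_{r+1}$.}\label{fig:braid}
\end{figure}

With $Y=Y_F$, consider the substitution
\begin{equation}\label{eq:sub}
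Y'_F=Y^{-1},\qquad Y'_{I_j}=Y_{I_j}(1+Y),\qquad Y'_{O_j}=Y_{O_j}\frac{Y}{1+Y}\qquad(j=1,2),
\end{equation}
which leaves all other variables unchanged. The next lemma is the heart of the paper.

\begin{lemma}\label{lem:key}
For any values on the unbounded faces, \eqref{eq:sub} turns $Z'$ into $Z$. In particular it turns $\Theta'_i$ into $\Theta_i$.
\end{lemma}

\begin{proof}
Apart from the three edges and three crossings of $F$, the two arrangements impose the same conditions on $h$. Fix values on all faces other than $F$ that satisfy these common conditions, and put
\[
a=h(I_1),\qquad b=h(I_2),\qquad c=h(O_1),\qquad d=h(O_2).
\]
The six edges leaving the triangle give
\begin{equation}\label{eq:outer}
d-a\in\{0,1\},\qquad b-c\in\{0,1\},\qquad |a-c|\le1,\qquad |b-d|\le1 .
\end{equation}
Let $m$ and $m'$ be the heights of $F$ before and after the move. The remaining conditions are
\begin{align*}
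\text{before:}&\qquad c\le m\le a,\qquad m\le b\le d\le m+1,\\
\text{after:}&\qquad b\le m'\le d,\qquad c\le a\le m'\le c+1 .
\end{align*}
In each line, (H1) for the horizontal edge of $F$ follows from the first chain of inequalities.

Neither system has a solution unless $c\le a$ and $b\le d$, so assume these. The solutions then form the intervals
\[
[m_-,m_+]=[\max(c,d-1),\,\min(a,b)],\qquad [m'_-,m'_+]=[\max(a,b),\,\min(c+1,d)].
\]
By \eqref{eq:outer} each contains one or two integers, and clearly
\[
m_++m'_-=a+b,\qquad m_-+m'_+=c+d.
\]
The substitution multiplies the monomial of the faces other than $F$ by $Y^{c+d}(1+Y)^{a+b-c-d}$. The first claim therefore follows from
\begin{align*}
Y^{c+d}(1+Y)^{a+b-c-d}\sum_{m'}Y^{-m'}
&=Y^{c+d-m'_+}(1+Y)^{a+b-c-d+m'_+-m'_-}\\
&=Y^{m_-}(1+Y)^{m_+-m_-}=\sum_mY^m .
\end{align*}
The values of $g_i$ on unbounded faces do not depend on the reduced expression, and $\Theta_i=Z(g_i+\one_{R_i})/Z(g_i)$ by Lemma~\ref{lem:height}. This gives the second claim.
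\end{proof}

\begin{example}
For $n=3$, Figure~\ref{fig:braid} shows the whole arrangement, with $R_1=I_2$ and $R_2=O_1$. Here $\Theta_1=Y_{I_2}(1+Y_F)$ and $\Theta_2=Y_{O_1}$, while $\Theta'_1=Y'_{I_2}$ and $\Theta'_2=Y'_{O_1}(1+Y'_F)$.
\end{example}

\section{String cones and polytopes}\label{sec:string}

We now show that the GP-cones are the string cones. The case of $w_0$ is due to Gleizer and Postnikov, and the general case to Bossinger and Fourier.

\subsection{Restriction of paths}
Extend $\w$ to a reduced expression $\w_0=\w\,s_{i_{\ell+1}}\cdots s_{i_N}$. Then $\pa(\w)$ is the part of $\pa(\w_0)$ to the left of a vertical cut. For $t\in\R^\ell$ we write $(t,0)\in\R^N$ for its extension by zeros.

\begin{lemma}\label{lem:res}
We have $t\in C_{\w}$ if and only if $(t,0)\in C_{\w_0}$. Likewise $(t,\lambda)\in\mathcal C_{\w}$ if and only if $(t,0,\lambda)\in\mathcal C_{\w_0}$.
\end{lemma}

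\begin{proof}
Let $\mathbf q\in\mathcal P^i_{\w_0}$. By Lemma~\ref{lem:down} its pieces to the left of the cut belong to $\mathcal P^i_{\w}$, and $c_{\mathbf q}(t,0)$ is the sum of their forms. So $t\in C_{\w}$ implies $(t,0)\in C_{\w_0}$.

For the converse we prolong a given $\p\in\mathcal P^i_{\w}$ on the right of the cut, by the rule of \cite[\S4]{BF19}. From the end of $\p$ continue forwards, turning at exactly those crossings where going straight is forbidden. A line $l_q$ with $q>i+1$ that is still above $l_{i+1}$ must cross it later, so we turn there at the latest. Each turn lowers the index and keeps us weakly above $l_{i+1}$. We therefore reach $l_{i+1}$ and follow it to $L_{i+1}$. The same rule, applied backwards from the start of $\p$, raises the index and leads to $L_i$. The result is a path $\mathbf q\in\mathcal P^i_{\w_0}$ with $c_{\mathbf q}(t,0)=c_{\p}(t)$.

For the weighted cones, note that $\nu_k(t,0,\lambda)$ equals $\nu_k(t,\lambda)$ if $k\le\ell$ and $\lambda_{i_k}$ if $k>\ell$.
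\end{proof}

\subsection{Relation to the GP-cones}
The next lemma is the type A case of a compatibility found in \cite{GKS20}.

\begin{lemma}\label{lem:trans}
For a braid move, $\Phi_{\w_0'}(Tt)$ is the image of $\Phi_{\w_0}(t)$ under the tropicalization of \eqref{eq:sub}.
\end{lemma}

\begin{proof}
Only the three crossings of the triangle matter. Let their coordinates be $(\alpha,\beta,\gamma)$ before the move and $(\alpha',\beta',\gamma')=T(\alpha,\beta,\gamma)$ after it. Their contributions to the surrounding faces are
\[
\begin{array}{l|ccccccc}
&F&I_1&I_2&O_1&O_2&\text{below}&\text{above}\\\hline
\text{before}&\alpha-\beta+\gamma&\alpha&\beta-\gamma&\gamma&\beta-\alpha&-\alpha-\gamma&-\beta\\
\text{after}&\alpha'-\beta'+\gamma'&\beta'-\alpha'&\gamma'&\beta'-\gamma'&\alpha'&-\beta'&-\alpha'-\gamma'
\end{array}
\]
With $\mu=\min(0,y_F)$ we have $(\alpha',\beta',\gamma')=(\gamma-\mu,\ \alpha+\gamma,\ \beta-\gamma+\mu)$. Hence $y_F$ changes sign, $y_{I_j}$ increases by $\mu$, $y_{O_j}$ increases by $y_F-\mu$, and nothing else changes.
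\end{proof}

\begin{proposition}\label{prop:string}
For every reduced expression $\w$ we have $C_{\w}=Q_{\w}$ and $\mathcal C_{\w}=\mathcal Q_{\w}$.
\end{proposition}

\begin{proof}
We claim that the lattice points of $C_{\w}$ are the adapted tuples.

Start with $\hat\w_0$, and write $t_{(a,b)}$ for the coordinate of the crossing of $l_a$ and $l_b$. The bracket $s_{j-1}\cdots s_1$ produces the crossings $(1,j),\dots,(j-1,j)$ in this order. Once $l_i$ and $l_{i+1}$ have crossed, the only edges between them run from $(i,j)$ to $(i+1,j)$, for $j>i+1$. By Lemma~\ref{lem:down}, a directed path from $L_i$ to $L_{i+1}$ passes from $l_i$ to $l_{i+1}$ either at their crossing or along one of these edges. All these paths are rigorous. Their forms are $t_{(i,i+1)}$ and $t_{(i,j)}-t_{(i+1,j)}$, so the claim is (S2).

By Theorem~\ref{thm:1}, the cone $C_{\w_0}$ is given by $\Theta_i^{\trop}(\Phi_{\w_0}(t))\ge0$ for all $i$. By Lemmas~\ref{lem:key} and~\ref{lem:trans}, the map $T$ is a bijection of $\Z^N$ that carries the lattice points of $C_{\w_0}$ onto those of $C_{\w_0'}$. By (S1) it does the same for adapted tuples. So the claim holds for every reduced expression of $w_0$.

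By definition, $t$ is adapted to $\w$ if and only if $(t,0)$ is adapted to $\w_0$. Lemma~\ref{lem:res} now gives the claim for all $\w$. By (S3), the lattice points of $\mathcal C_{\w}$ are then exactly the pairs that define $\mathcal Q_{\w}$. Since a rational polyhedral cone is the convex hull of its lattice points, both equalities follow.
\end{proof}

\section{Double Bruhat cells and the superpotential}\label{sec:super}

We recall the seeds of the double Bruhat cell $G^{e,w_0}$ from \cite[\S2]{BFZ05}, in the conventions of \cite{BF19}. The vertices of the quiver of $\w_0$ are the faces of levels $1,\dots,n-1$. The unbounded faces $F_{i,0}$ and $R_i$ are frozen. There is an arrow $\Fl k\to\Fr k$ for each crossing $k$, and an arrow $\Fr j\to\Fl k$ for each edge joining crossings $j<k$ with $i_j\ne i_k$. Arrows between frozen vertices are ignored.

A braid move acts on the seed as the mutation at the triangle $F$. The arrows at $F$ are $I_1,I_2\to F\to O_1,O_2$, so \eqref{eq:mut} becomes \eqref{eq:sub}. Writing $W$ in the seed of $\w_0$, we put
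\[
\Xi_{\w_0}=\{y\in\R^{N+n-1}\mid W^{\trop}(y)\ge0\}.
\]

The faces $R_i$ will be handled by Lemma~\ref{lem:key}. For the faces $F_{i,0}$ we mutate along a level, an idea of Magee \cite{Mag15} (see also \cite{GKS20}).

\begin{lemma}\label{lem:chain}
Let $F_0\to F_1\to\dots\to F_m$ be a full subquiver in some seed, with $F_0$ frozen and the other vertices mutable. Suppose that every further mutable vertex $G$ satisfies
\[
\sigma_r(G):=\epsilon(G,F_0)+\dots+\epsilon(G,F_r)\ge0\qquad\text{for }0\le r\le m.
\]
Then $F_0$ has an optimized seed, and $\vartheta_{F_0}=\sum_{r=0}^mY_{F_0}\cdots Y_{F_r}$.
\end{lemma}

\begin{proof}
If $m=0$, the given seed is optimized. Otherwise mutate at $F_1$ and consider the chain $F_0\to F_2\to\dots\to F_m$. For $G$ outside the old chain, the mutation adds $\min(\epsilon(G,F_1),0)$ to $\epsilon(G,F_0)$ and $\max(\epsilon(G,F_1),0)$ to $\epsilon(G,F_2)$. So the new partial sums are $\min(\sigma_0,\sigma_1),\sigma_2,\dots,\sigma_m$. For $G=F_1$ they are $1,0,\dots,0$. Thus induction applies to the new chain. The formula follows from $Y'_{F_0}=Y_{F_0}+Y_{F_0}Y_{F_1}$ and $Y'_{F_0}Y'_{F_2}=Y_{F_0}Y_{F_1}Y_{F_2}$.
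\end{proof}

\begin{proposition}\label{prop:theta}
In the seed of any reduced expression $\w_0$,
\[
\vartheta_{R_i}=\sum_{\p\in\mathcal P^i_{\w_0}}Y^{\area_{\p}},\qquad\qquad
\vartheta_{F_{i,0}}=\sum_{r=0}^{n_i-1}Y^{\area_{i,r}} .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:key} it is enough to check the first formula for one reduced expression. Choose one that ends in $s_{n-i}$. Then $R_i=\Fr N$ has no outgoing arrow, so $\vartheta_{R_i}=Y_{R_i}$. By Lemma~\ref{lem:down} the only GP-path turns at the last crossing, and it encloses $R_i$.

For the second formula, let $G$ be a bounded face whose level is not $i$. Either no arrow joins $G$ to level $i$, or there are exactly two such arrows, $G\to F_{i,a}$ and $F_{i,b}\to G$ with $a<b$. These come from the first and the last edge that $G$ shares with level $i$. So Lemma~\ref{lem:chain} applies to $F_{i,0}\to\dots\to F_{i,n_i-1}$.
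\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By Proposition~\ref{prop:theta}, the inequalities of $\Xi_{\w_0}$ are those of $\mathcal S_{\w_0}$, except for $y(\area_{i,n_i})\ge0$. We show that these are redundant. Put $j=n-i$, so that $F_{i,n_i}=R_j$. The lines above $R_j$ are $l_1,\dots,l_j$, so the boundary of $R_j$ is a directed path in orientation $j$. It turns at every crossing and is therefore a GP-path. Hence $y(\area_{i,n_i})=y(\area_{i,n_i-1})+y(R_j)\ge0$ on $\Xi_{\w_0}$.
\end{proof}

\begin{remark}
The expression for $W$ in \cite[\S5]{BF19} also lists the monomials $Y^{\area_{i,n_i}}$. They are not terms of $W$, as Magee's formula for $\hat\w_0$ already shows. By the proof just given, they have no effect on the cones.
\end{remark}

\section{Applications to Schubert varieties}\label{sec:apply}

Let $\w_0$ extend $\w$. The faces of $\pa(\w)$ correspond to the faces of $\pa(\w_0)$ other than $\Fr{\ell+1},\dots,\Fr N$. The \emph{restriction} $\res_{\w}$ sets the variables $Y_F$ of these last faces equal to $1$. We put
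\[
\Xi_{\w}=\{y\in\R^{\ell+n-1}\mid(\res_{\w}W)^{\trop}(y)\ge0\}.
\]
The unweighted cone $\Xi^\circ_{\w}\subset\R^\ell$ is defined in the same way from $\sum_i\vartheta_{R_i}$. The polytope $\Xi_{\w}(\lambda)$ is the slice of $\Xi_{\w}$ given by $y(\area_{i,n_i})=\lambda_i$ for all $i$.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
All coefficients of $W$ are positive, so $(\res_{\w}W)^{\trop}(y)=W^{\trop}(y,0)$. By the definition of $\Phi$, if $y=\Phi_{\w}(t,\lambda)$ then $(y,0)=\Phi_{\w_0}(t,0,\lambda)$. Applying in turn Theorem~\ref{thm:2}, Theorem~\ref{thm:1}, Lemma~\ref{lem:res} and Theorem~\ref{thm:1} again, we get
\[
y\in\Xi_{\w}\iff(y,0)\in\mathcal S_{\w_0}\iff(t,0,\lambda)\in\mathcal C_{\w_0}\iff(t,\lambda)\in\mathcal C_{\w}\iff y\in\mathcal S_{\w}.
\]
The same argument, starting from the first formula of Proposition~\ref{prop:theta}, gives $\Xi^\circ_{\w}=S_{\w}$. Proposition~\ref{prop:string} identifies $\mathcal C_{\w}$ and $C_{\w}$ with the string cones. The statements for polytopes follow by taking slices.
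\end{proof}

We finish with the geometric consequence drawn in \cite{BF19}. Write $X_P$ for the toric variety of a polytope $P$, and let $\lambda$ be regular dominant integral. Up to normalization, $X_{\mathcal Q_{\w}(\lambda)}$ is the special fibre of Caldero's degeneration of the Schubert variety of $w$. The variety $X_{\Xi_{\w_0}(\lambda)}$ is the special fibre of the degeneration of $SL_n/B$ in \cite{GHKK18}.

\begin{corollary}
We have $X_{\mathcal Q_{\w}(\lambda)}\cong X_{\Xi_{\w}(\lambda)}$, and this variety is the closure of a torus orbit in $X_{\Xi_{\w_0}(\lambda)}$.
\end{corollary}

\begin{proof}
The isomorphism comes from Theorem~\ref{thm:3}. All $t_k$ are nonnegative on $\mathcal Q_{\w_0}(\lambda)$. So by Lemma~\ref{lem:res} and Proposition~\ref{prop:string}, $\mathcal Q_{\w}(\lambda)$ is its face $t_{\ell+1}=\dots=t_N=0$. Applying $\Phi_{\w_0}$ exhibits $\Xi_{\w}(\lambda)$ as a face of $\Xi_{\w_0}(\lambda)$. The toric variety of a face is an orbit closure \cite[Proposition~3.2.9]{CLS11}.
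\end{proof}

\end{document}
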